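\documentclass[a4paper,twoside,10pt,reqno]{amsart}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\setsep{;\ }
\newcommand\mc{\mathcal}
\newcommand\abs[1]{\mathopen|#1\mathclose|}
\newcommand\norm[1]{\mathopen\|#1\mathclose\|}
\newcommand\ev[2]{\langle #1,#2\rangle}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\cont{\mathfrak c}
\newcommand\N{{\mathbb N}}
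\newcommand\R{{\mathbb R}}
\newcommand\Lip{\mathrm{Lip}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Isometric copies of $\ell_1(\la)$ and $\ell_\infty(\ka)$]{Isometric copies of $\ell_1(\la)$ in Lipschitz-free spaces and of $\ell_\infty(\ka)$ in their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Lip_0(M)$ contains an isometric copy of $\ell_\infty(\dens M)$ for every infinite metric space $M$,
and that every infinite-dimensional Lipschitz-free space which is not isomorphic to $\ell_1$ contains a $1$-complemented isometric copy of $\ell_1$.
Moreover, $\mc F(M)$ contains a $1$-complemented isometric copy of $\ell_1(\la)$ as soon as $\abs M>2^{<\la}$.

The last section shows that this bound is optimal for $\la=\om$, for $\la=\om_1$ and, under the generalised continuum hypothesis, for every successor cardinal $\la$.
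\end{abstract}
\maketitle

\section*{Introduction}

Which Banach spaces can be found inside the Lipschitz-free space $\mc F(M)$, or inside its dual $\Lip_0(M)$, no matter what the infinite metric space $M$ looks like?
Up to isomorphism the answer depends only on the density character $\ka=\dens M$.
Cúth, Doucha and Wojtaszczyk~\cite{CDW} found a complemented copy of $\ell_1$ in $\mc F(M)$,
and Hájek and Novotný \cite[Proposition~3]{HN} enlarged it to a complemented copy of $\ell_1(\ka)$.
Consequently $\ell_\infty(\ka)$ is isomorphic to a subspace of $\Lip_0(M)$.

The isometric theory starts with Cúth and Johanis \cite[Theorem~1]{CJ}.
They proved that $\ell_\infty$ always embeds isometrically into $\Lip_0(M)$,
and that $\ell_1$ is isometric to a $1$-complemented subspace of $\mc F(M)$ if the completion of $M$ has an accumulation point or contains an infinite ultrametric space.
They asked whether $\ell_1$ embeds isometrically also when $M$ is uniformly discrete.
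Ostrovska and Ostrovskii gave a countable counterexample \cite[Theorem~3.1]{OO1}.
Building on~\cite{KMO}, they then showed that $\mc F(M)$ contains $\ell_1$ isometrically if and only if $M$ contains a sequence of disjoint pairs whose initial segments are minimum weight perfect matchings \cite[Theorem~2.1]{OO2},
and that in this case there is also a $1$-complemented copy~\cite{OO3}.
This criterion does not tell which spaces have such a sequence; in particular, it leaves open whether there is a non-separable counterexample.
As for larger subspaces of the dual, Dantas, Medina, Quilis and Roldán \cite[Section~5]{DMQR} embedded $c_0(\Ga)$ isometrically into $\Lip_0(M)$ (even into the set of strongly norm-attaining functions)
when $\Ga$ is the uncountable density character of the set of accumulation points of $M$.
This gives no information about discrete spaces.

Recall that $2^{<\la}=\sup\{2^\nu\setsep\nu\text{ is a cardinal, }\nu<\la\}$, so that $2^{<\om}=\om$ and $2^{<\om_1}=\cont$.
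We prove the following.

\begin{theorem}\label{t:main}
Let $M$ be an infinite metric space.
\begin{enumerate}
\item[(a)] $\Lip_0(M)$ contains a subspace isometric to $\ell_\infty(\dens M)$.
\item[(b)] $\mc F(M)$ contains a $1$-complemented subspace isometric to $\ell_1$, unless $M$ is countable and $\mc F(M)$ is isomorphic to $\ell_1$.
\item[(c)] If $\la$ is an infinite cardinal and $\abs M>2^{<\la}$, then $\mc F(M)$ contains a $1$-complemented subspace isometric to $\ell_1(\la)$.
\end{enumerate}
\end{theorem}

Part~(a) is contained in Theorem~\ref{t:linfty}, part~(b) in Theorem~\ref{t:star}, and part~(c) follows from Theorems~\ref{t:omega} and~\ref{t:lambda} by Lemma~\ref{l:tool}.

The cardinal in~(a) is the largest possible, see Corollary~\ref{c:universal}.
Part~(b) shows that the question of Cúth and Johanis has a positive answer for every uncountable metric space,
and that all the counterexamples are, linearly, just renormings of $\ell_1$.
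Among the spaces $\mc F(M)$ isomorphic to $\ell_1$ both behaviours occur, by \cite{CJ} and \cite{OO1}.
It is also asked in \cite[Question~1]{CJ} whether a Banach space whose dual contains $\ell_\infty$ isometrically must have a $1$-complemented subspace \emph{isomorphic} to $\ell_1$.
We do not settle this for general Banach spaces, but (b) immediately settles it for Lipschitz-free spaces:

\begin{corollary}
Every infinite-dimensional Lipschitz-free space has a $1$-complemented subspace isomorphic to $\ell_1$.
\end{corollary}

In view of~(a) and~\cite{HN} one might expect an isometric copy of $\ell_1(\dens M)$ in $\mc F(M)$.
This is false, and the bound in~(c) describes what happens instead.

\begin{theorem}\label{t:sharp}
Let $\ka$, $\la$ be infinite cardinals.
Assume that $\la=\om$, or $\la=\om_1$, or that $\la$ is a successor cardinal and the generalised continuum hypothesis holds.
Then $\mc F(M)$ contains an isometric copy of $\ell_1(\la)$ for every metric space $M$ with $\dens M=\ka$ if and only if $\ka>2^{<\la}$.
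\end{theorem}

We do not determine the exact threshold for the remaining $\la$; see Remark~\ref{r:shelah} for the role of set theory here.

\medskip
We now fix the notation.
All vector spaces are real and $(M,\rho)$ is a metric space with a base point $0$.
The space $\Lip_0(M)$ consists of the Lipschitz functions on $M$ vanishing at $0$ and is normed by the Lipschitz constant.
Its predual $\mc F(M)$ is the closed span of the evaluation functionals $\de_x$, $x\in M$, which satisfy $\norm{\de_x-\de_y}=\rho(x,y)$.
For every $1$-Lipschitz mapping $\Phi$ from $M$ into a Banach space there is a linear operator on $\mc F(M)$ of norm at most $1$ that sends each $\de_x$ to $\Phi(x)-\Phi(0)$.
These facts can be found in \cite[Section~1]{CDW}.

Cardinals are identified with initial ordinals, $\abs A$ is the cardinality of a set $A$, and $\cf$ stands for cofinality.
For $A\subset M$ we put $\sep A=\inf\{\rho(x,y)\setsep x,y\in A,\ x\neq y\}$.
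By a \emph{matching} we mean a family of pairwise disjoint two-point subsets of $M$, which we call its pairs.

\section{\texorpdfstring{Isometric copies of $\ell_\infty(\ka)$ in $\Lip_0(M)$}{Isometric copies of l-infinity(kappa) in Lip0(M)}}

This section contains two lemmata that are used throughout the paper, followed by the proof of Theorem~\ref{t:main}(a).

\begin{definition}
A \emph{weight} on $A\subset M$ is a function $p\colon A\to\R$ such that
\[
g_p(x,y)=\rho(x,y)-p(x)-p(y)\ge0\quad\text{for all distinct $x,y\in A$.}
\]
A matching is \emph{tight} if there is a weight $p$ on its union such that $g_p(x,y)=0$ for each of its pairs $\{x,y\}$.
\end{definition}

Non-negative weights are the radii of \cite[Lemma~4]{CJ}, and the next lemma is a version of that result for arbitrary index sets.
It will be convenient that in part~(b) the weight may take negative values.
Weights can also be viewed as dual variables of the matching problem, cf.~\cite{KMO}.

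\begin{lemma}\label{l:tool}
Let $\bigl\{\{x_i,y_i\}\setsep i\in I\bigr\}$ be a matching in $M$ with union $Z$.
\begin{enumerate}
\item[(a)] Let $r\ge0$ be a weight on $Z$, put $\theta_i=\bigl(r(x_i)+r(y_i)\bigr)/\rho(x_i,y_i)$, and let $\ka$ be an infinite cardinal.
Suppose that for every $\ve>0$ at least $\ka$ indices $i$ satisfy $\theta_i>1-\ve$.
Then there is an operator $Q\colon\mc F(M)\to\ell_1(\ka)$ such that $Q^*\colon\ell_\infty(\ka)\to\Lip_0(M)$ is an isometric embedding.
\item[(b)] If the matching is tight, then $\mc F(M)$ contains a $1$-complemented subspace isometric to $\ell_1(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a weight $r\ge0$ on $Z$, define $\Phi\colon M\to\ell_1(Z)$ by $\Phi(t)(z)=\max\{r(z)-\rho(t,z),0\}$.
Each $\Phi(t)$ has at most one non-zero coordinate, each coordinate of $\Phi$ is $1$-Lipschitz, and $\Phi(z)=r(z)e_z$ for $z\in Z$.
If $\Phi(t)(z)>0$ and $\Phi(t')(w)>0$ with $z\neq w$, then
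\[
\norm{\Phi(t)-\Phi(t')}=r(z)+r(w)-\rho(t,z)-\rho(t',w)\le\rho(z,w)-\rho(t,z)-\rho(t',w)\le\rho(t,t').
\]
So $\Phi$ is $1$-Lipschitz.
We linearise it and compose the result with the operator from $\ell_1(Z)$ to $\ell_1(I)$ given by $e_{x_i}\mapsto e_i$, $e_{y_i}\mapsto-e_i$.
This produces $R\colon\mc F(M)\to\ell_1(I)$ with $\norm R\le1$ and $Ru_i=\theta_ie_i$, where $u_i=(\de_{x_i}-\de_{y_i})/\rho(x_i,y_i)$ are unit vectors.

(a) Since $\abs{\ka\times\N}=\ka$, by transfinite recursion we can choose distinct indices $i(\ga,n)$, $\ga<\ka$, $n\in\N$, with $\theta_{i(\ga,n)}>1-\frac1n$.
Let $W\colon\ell_1(I)\to\ell_1(\ka)$ send $e_{i(\ga,n)}$ to $e_\ga$ and the remaining basis vectors to $0$, and put $Q=WR$.
Then $\norm Q\le1$, and $\norm{Q^*a}\ge\sup_{\ga,n}\abs{\ev a{Qu_{i(\ga,n)}}}=\norm a$ for $a\in\ell_\infty(\ka)$.

(b) Let $p$ be a weight witnessing the tightness.
For $z\in Z$ let $z'$ be the other point of its pair and put $r(z)=\min\bigl\{\max\{p(z),0\},\rho(z,z')\bigr\}$.
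Then $r\ge0$ and $r(z)+r(z')=\rho(z,z')$.
Set $z^*=z$ if $p(z)\ge0$ and $z^*=z'$ otherwise.
In both cases $r(z)\le p(z^*)-\rho(z,z^*)$.
Hence for $z$, $w$ from different pairs we have $r(z)+r(w)\le\rho(z^*,w^*)-\rho(z,z^*)-\rho(w,w^*)\le\rho(z,w)$.
Thus $r$ is a weight, and all $\theta_i$ are equal to $1$.
The operator $S\colon\ell_1(I)\to\mc F(M)$, $Se_i=u_i$, has norm $1$ and $RS$ is the identity.
Therefore $S$ is an isometric embedding and $SR$ is a projection of norm $1$ onto its range.
\end{proof}

For an infinite set $A\subset M$ we define its \emph{essential separation} by
\[
s(A)=\sup\bigl\{\sep(A\setminus S)\setsep S\subset A,\ \abs S<\abs A\bigr\}\in[0,+\infty].
\]

\begin{lemma}\label{l:s}
Let $A\subset M$ be infinite.
\begin{enumerate}
\item[(i)] If $t>s(A)$, then there is a matching in $A$ with $\abs A$ pairs, each of diameter less than $t$.
\item[(ii)] If $\cf\abs A>\om$, then $s(A)<+\infty$ and the supremum in its definition is attained.
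\item[(iii)] If $B\subset A$ and $\abs B=\abs A$, then $s(B)\ge s(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The union $S$ of a maximal matching in $A$ by pairs of diameter less than $t$ satisfies $\sep(A\setminus S)\ge t$, so $\abs S=\abs A$.
(ii) Some ball contains $\abs A$ points of $A$, and its diameter bounds $s(A)$.
The supremum is attained because a countable union of sets of cardinality less than $\abs A$ has cardinality less than $\abs A$.
Part~(iii) is obvious.
\end{proof}

The use of maximal separated sets below, and the division according to the cofinality of $\dens M$, come from the proof of \cite[Proposition~3]{HN}.

\begin{theorem}\label{t:linfty}
Let $M$ be an infinite metric space and $\ka=\dens M$.
Then $\Lip_0(M)$ has a subspace isometric to $\ell_\infty(\ka)$ and $\mc F(M)$ has a quotient isometric to $\ell_1(\ka)$.
\end{theorem}
\begin{proof}
For $\ka=\om$ the first statement is \cite[Theorem~5]{CJ}.
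The second then follows from Dowling's theorem \cite[Theorem~1]{D}, by which a Banach space has a quotient isometric to $\ell_1$ whenever its dual contains $\ell_\infty$ isometrically.
So let $\ka>\om$.
It suffices to verify the assumptions of Lemma~\ref{l:tool}(a), as an operator whose adjoint is an isometric embedding maps the open unit ball onto the open unit ball.

\emph{Case 1: there is $A\subset M$ with $\abs A=\ka$ and $0<s(A)<+\infty$.}
Put $s=s(A)$ and $t_n=(1-2^{-n})s$, and find sets $S_1\subset S_2\subset\dotsb$ of cardinality less than $\ka$ with $\sep(A\setminus S_n)\ge t_n$.
Using Lemma~\ref{l:s}(i) and a recursion of length $\ka$, we choose disjoint pairs $\{x_{\ga,n},y_{\ga,n}\}\subset A\setminus S_n$ of diameter less than $(1+2^{-n})s$, where $\ga<\ka$ and $n\in\N$.
Let $r(x_{\ga,n})=r(y_{\ga,n})=t_n-\frac s2\in[0,\frac s2]$.
Two distinct points with second indices $n\le m$ both lie in $A\setminus S_n$, so their distance is at least $t_n\ge(t_n-\frac s2)+(t_m-\frac s2)$.
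Hence $r$ is a weight, and $\theta_{\ga,n}\ge(1-2^{1-n})/(1+2^{-n})\to1$.

\emph{Case 2: there is no such set.}
For each $k\in\N$ take a maximal set $D_k\subset M$ with $\sep D_k\ge\frac1k$.
The union of these sets is dense, so $\sup_k\abs{D_k}\ge\ka$.
If $\cf\ka>\om$, then some $D_k$ has a subset of cardinality $\ka$, which by Lemma~\ref{l:s}(ii) puts us in Case~1.
Thus $\ka$ is the supremum of an increasing sequence of uncountable regular cardinals $\ka_n$.
Applying Lemma~\ref{l:s} to a subset of cardinality $\ka_n$ of a suitable $D_k$, we obtain $A_n\subset M$ and $s_n\in(0,+\infty)$ such that $\abs{A_n}=\ka_n$, $\sep A_n=s_n$,
and for every $t>s_n$ the set $A_n$ contains $\ka_n$ disjoint pairs of diameter less than $t$.
After passing to a subsequence, $s_n\to s\in[0,+\infty]$.

Suppose that $0<s<+\infty$.
We may assume that $\frac s2<s_n<2s$ for all $n$.
Every point of $M$ is at distance less than $\frac s4$ from at most one point of $A_n$.
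So fewer than $\ka_n$ points of $A_n$ are at distance less than $\frac s4$ from $A_1\cup\dots\cup A_{n-1}$.
Remove these points from $A_n$ for every $n$, and let $A$ be the union of the remaining sets.
Then $\abs A=\ka$ and $\sep A\ge\frac s4$.
If $\abs S<\ka$, then $\abs S<\ka_n$ for some $n$, whence $\sep(A\setminus S)<2s$.
Therefore $\frac s4\le s(A)\le2s$, which is excluded.

So $s=0$ or $s=+\infty$.
Put $\ve_n=\frac1{n+4}$.
Passing to a further subsequence we arrange that $\{s_n\}$ is strictly monotone and that $s_m\le\ve_ns_n$ whenever $s_m<s_n$.
Let $P_n$ be a matching in $A_n$ with $\ka_n$ pairs of diameter less than $(1+\ve_n)s_n$, and put $r_n=(\frac12-2\ve_n)s_n>0$.
For $m\neq n$ we say that $a\in P_m$ and $b\in P_n$ \emph{collide} if $\rho(z,w)<r_m+r_n$ for some $z\in a$, $w\in b$.
If $s_m<s_n$, then each $a\in P_m$ collides with at most one member of $P_n$.
Indeed, otherwise there would be distinct $w,w'\in A_n$ with
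\[
\rho(w,w')<2r_n+2r_m+2s_m<(1-4\ve_n)s_n+3s_m<s_n.
\]

We claim that there are $P_n'\subset P_n$ with $\abs{P'_n}=\ka_n$ among which no collisions occur.
If $\{s_n\}$ is increasing, then fewer than $\ka_n$ members of $P_n$ collide with a member of $P_1\cup\dots\cup P_{n-1}$, and we discard them.
If $\{s_n\}$ is decreasing, assign to each $a\in P_m$ the finite set of those members of $P_1\cup\dots\cup P_{m-1}$ with which it collides.
This assignment has fewer than $\ka_m$ possible values.
As $\ka_m$ is regular, it takes one value $F_m$ on some $P''_m\subset P_m$ of cardinality $\ka_m$.
The set $F=\bigcup_mF_m$ is countable and we put $P'_n=P''_n\setminus F$.
This proves the claim.

Now $\bigcup_nP'_n$ is a matching, and the function equal to $r_n$ on $\bigcup P'_n$ is a non-negative weight.
The $\ka_n$ pairs of $P'_n$ satisfy $\theta\ge(1-4\ve_n)/(1+\ve_n)$, so Lemma~\ref{l:tool}(a) applies.
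\end{proof}

\begin{corollary}\label{c:universal}
Let $M$ be an infinite metric space and $\ka=\dens M$.
\begin{enumerate}
\item[(i)] A Banach space embeds isometrically into $\Lip_0(M)$ if and only if it embeds isometrically into $\ell_\infty(\ka)$.
In particular, $\ell_\infty(\Ga)$ does so if and only if $\abs\Ga\le\ka$.
\item[(ii)] For every $\ve>0$ the space $\mc F(M)$ has a $(1+\ve)$-complemented subspace $(1+\ve)$-isomorphic to $\ell_1(\ka)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The difference quotients over a dense subset of $M$ embed $\Lip_0(M)$ isometrically into $\ell_\infty(\ka)$, and Theorem~\ref{t:linfty} gives the opposite embedding.
If $\ell_\infty(\Ga)$ embeds into $\ell_\infty(\ka)$, then each of the $\ka$ coordinate functionals is non-zero on only countably many of the images of the vectors $e_\ga$, $\ga\in\Ga$, and so $\abs\Ga\le\ka$.

(ii) Let $Q\colon\mc F(M)\to\ell_1(\ka)$ be the quotient mapping.
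Lifting the basis vectors we obtain an operator $S$ with $\norm S\le1+\ve$ such that $QS$ is the identity.
The range of $S$ is the required subspace and $SQ$ is the projection.
\end{proof}

\section{\texorpdfstring{Isometric copies of $\ell_1$ in $\mc F(M)$}{Isometric copies of l1 in F(M)}}

Our aim here is to find an infinite tight matching in every uncountable metric space (Theorem~\ref{t:omega}) and to deduce Theorem~\ref{t:main}(b).
The Erdős--Rado theorem~\cite{ER} provides an infinite equilateral set, and so such a matching, if $\abs M>2^\cont$.
For $\abs M=\om_1$ we have to argue differently.
We select the pairs one at a time, and after each selection we change the weight on the remaining points.

Let $p$ be a weight on $A$.
We call $B\subset A$ \emph{$p$-rich} if for every countable set $S$ and every $\ve>0$ there are distinct $x,y\in B\setminus S$ with $g_p(x,y)<\ve$.
A $p$-rich set is uncountable.
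It stays rich if we remove countably many of its points, if we enlarge it within $A$, or if we replace $p$ by a larger weight.
For $x\in A$ and $\de>0$ we put
\[
N_p(x,\de)=\{y\in A\setminus\{x\}\setsep g_p(x,y)\ge\de\}.
\]
The maximal weights in the next proof are analogous to the extremal functions of Isbell~\cite{I}.

\begin{lemma}\label{l:step}
Suppose that $M$ contains no infinite tight matching.
Let $p$ be a weight on a $p$-rich set $A\subset M$ and let $\ve>0$.
Then there are $A'\subset A$, a weight $p'\le p+\ve$ on $A'$, a point $x\in A'$, and $\de>0$ such that
\[
\inf_{y\in A'\setminus\{x\}}g_{p'}(x,y)=0\qquad\text{and}\qquad N_{p'}(x,\de)\text{ is $p'$-rich.}
\]
\end{lemma}
\begin{proof}
For any weight $q$, a maximal matching by pairs with $g_q=0$ is finite, and $g_q>0$ outside its union.
Consequently:
\begin{itemize}
\item[$(*)$] For all but finitely many $x$ in the domain of $q$, and for every uncountable subset $B$ of this domain, there is $\de>0$ such that $B\cap N_q(x,\de)$ is uncountable.
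\end{itemize}

Let $E$ be the union of all pairs $\{x,y\}\subset A$ with $g_p(x,y)<\frac\ve2$.
This set is $p$-rich.
By Zorn's lemma there is a pointwise maximal weight $q\ge p$ on $E$, and $E$ is $q$-rich.
If $\{x,y\}$ is one of the pairs above, then $q(x)\le\rho(x,y)-p(y)<p(x)+\frac\ve2$, so $q\le p+\frac\ve2$.
The maximality gives $\inf_{y\in E\setminus\{x\}}g_q(x,y)=0$ for every $x\in E$.
Thus if some set $N_q(x,\de)$ is $q$-rich, we are done with $A'=E$ and $p'=q$.

Assume that none of these sets is $q$-rich.
This has two consequences.
First, none of them has a countable complement in $E$, that is,
\begin{equation}\label{e:partners}
\{y\in E\setminus\{x\}\setsep g_q(x,y)<\de\}\text{ is uncountable for all $x\in E$ and $\de>0$.}
\end{equation}
Second, by $(*)$ one of them is uncountable.
Since it is not $q$-rich, it contains an uncountable set $X$ such that for some $\sigma\in(0,\ve)$ we have $g_q(x,x')\ge\sigma$ for all distinct $x,x'\in X$.

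For $y\in E\setminus X$ put $m(y)=\inf_{x\in X}g_q(x,y)$, and let $Y=\{y\in E\setminus X\setsep m(y)<\frac\sigma4\}$.
If $x\in X$ and $\de\le\frac\sigma4$, then the set in~\eqref{e:partners} is contained in $Y$; in particular $Y$ is uncountable.
On $A'=X\cup Y$ define
\[
p'(x)=q(x)+\tfrac\sigma2\quad\text{for $x\in X$,}\qquad p'(y)=q(y)-\tfrac\sigma2+m(y)\quad\text{for $y\in Y$.}
\]
For distinct $x,x'\in X$ and distinct $y,y'\in Y$ we have
\[
g_{p'}(x,x')=g_q(x,x')-\sigma\ge0,\qquad g_{p'}(x,y)=g_q(x,y)-m(y)\ge0,\qquad g_{p'}(y,y')\ge\sigma-m(y)-m(y')>\tfrac\sigma2.
\]
So $p'$ is a weight, $p'\le q+\frac\sigma2\le p+\ve$, and $\inf_{x\in X}g_{p'}(x,y)=0$ for every $y\in Y$.

By $(*)$ applied to $p'$ there are $y_0\in Y$ and $\de\in(0,\frac\sigma2)$ such that $X_0=X\cap N_{p'}(y_0,\de)$ is uncountable.
The set $N_{p'}(y_0,\de)$ contains $X_0\cup(Y\setminus\{y_0\})$, and we check that the latter set is $p'$-rich.
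Let $S$ be countable and $\eta\in(0,\frac\sigma4)$.
Pick $x\in X_0\setminus S$.
By~\eqref{e:partners} there is $y\in Y\setminus(S\cup\{y_0\})$ with $g_q(x,y)<\eta$, and then $g_{p'}(x,y)<\eta$ as well.
Hence $y_0$ is the point we were looking for.
\end{proof}

\begin{theorem}\label{t:omega}
Every uncountable metric space contains an infinite tight matching.
\end{theorem}
\begin{proof}
Suppose that an uncountable space $M$ contains none.
Take $A\subset M$ with $\abs A=\om_1$.
By Lemma~\ref{l:s}(i),~(ii), the constant $p_0=\frac12s(A)$ is a weight on a set $A_0\subset A$ with $A\setminus A_0$ countable, and $A_0$ is $p_0$-rich.
Put $\ve_1=1$.

Assume that we have a weight $p_{n-1}$ on a $p_{n-1}$-rich set $A_{n-1}$, and $\ve_n>0$.
Lemma~\ref{l:step}, applied with $\ve=\frac12\ve_n$, gives $A'$, $p'$, a point $x_n$, and $\de$.
Decreasing $\de$ only enlarges $N_{p'}(x_n,\de)$, so we may assume that $\de=3\eta_n$, where $0<\eta_n\le\frac14\ve_n$.
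Put $A_n=N_{p'}(x_n,3\eta_n)$ and choose $y_n\in A'\setminus\{x_n\}$ with $g_{p'}(x_n,y_n)<\eta_n$.
Note that $x_n,y_n\in A_{n-1}\setminus A_n$.
Let $p_n=p'$ on $A_n$ and
\[
p_n(x_n)=p'(x_n)+2\eta_n,\qquad p_n(y_n)=\rho(x_n,y_n)-p_n(x_n)<p'(y_n)-\eta_n.
\]
Then $A_n$ is $p_n$-rich, $p_n\le p_{n-1}+\ve_n$ on $A_n\cup\{x_n,y_n\}$, and
\begin{equation}\label{e:slack}
p_n(z)+p_n(w)+\eta_n\le\rho(z,w)\quad\text{for $z\in\{x_n,y_n\}$, $w\in A_n$.}
\end{equation}
We finish the step by setting $\ve_{n+1}=\frac12\eta_n$, so that $\sum_{j>n}\ve_j\le\eta_n$.

Define $p=p_n$ on $\{x_n,y_n\}$ for each $n\in\N$.
If $n<k$, $z\in\{x_n,y_n\}$, and $w\in\{x_k,y_k\}$, then $w\in A_n$ and $p(w)\le p_n(w)+\sum_{j>n}\ve_j\le p_n(w)+\eta_n$.
By~\eqref{e:slack} we get $p(z)+p(w)\le\rho(z,w)$.
Since $p(x_n)+p(y_n)=\rho(x_n,y_n)$, the pairs $\{x_n,y_n\}$ form an infinite tight matching, a contradiction.
\end{proof}

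It remains to describe the countable exceptions.
The two matchings in the following proof are those of \cite[proof of Theorem~2.1, Case~(B)]{OO2} and \cite[Lemma~7]{CJ}; we include the short verifications.

\begin{theorem}\label{t:star}
Let $M$ be an infinite metric space such that $\mc F(M)$ has no $1$-complemented subspace isometric to $\ell_1$.
Then $M$ is countable, $\sep M>0$, and there is $C\ge1$ such that
\begin{equation}\label{e:star}
\rho(x,0)+\rho(y,0)\le C\rho(x,y)\quad\text{for all distinct $x,y\in M$.}
\end{equation}
Consequently, $\mc F(M)$ is isomorphic to $\ell_1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:tool}(b) there is no infinite tight matching in $M$, so $M$ is countable by Theorem~\ref{t:omega}.
By \cite[Theorem~5]{CJ} the completion of $M$ has no accumulation point.

Suppose that $x_n\neq y_n$ and $\rho(x_n,y_n)\to0$.
Then $\{x_n\}$ has no Cauchy subsequence, since its limit would be an accumulation point of the completion.
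Passing to a subsequence, we find $\theta>0$ such that $\rho(x_n,x_k)\ge\theta$ for $n\neq k$ and $\rho(x_n,y_n)<\frac\theta4$ for all $n$.
The weight $p(x_n)=p(y_n)=\frac12\rho(x_n,y_n)$ shows that the pairs $\{x_n,y_n\}$ form a tight matching.
This contradiction proves that $\sep M>0$.

Next, for $x\neq y$ put $G(x,y)=\frac12\bigl(\rho(x,0)+\rho(y,0)-\rho(x,y)\bigr)$ and note that $0\le G(x,y)\le\min\{\rho(x,0),\rho(y,0)\}$.
If $G$ is unbounded, choose pairs $\{x_n,y_n\}$ such that $G_n=G(x_n,y_n)>2\rho(z,0)$ for every $z$ from the preceding pairs.
These pairs are disjoint.
Put $p(w)=\rho(w,0)-G_n$ for $w\in\{x_n,y_n\}$.
Then $g_p(x_n,y_n)=0$, and for $w\in\{x_n,y_n\}$ and $z$ from a preceding pair
\[
p(z)+p(w)\le\rho(z,0)+\rho(w,0)-G_n\le\rho(w,0)-\rho(z,0)\le\rho(z,w).
\]
We have again found an infinite tight matching.
So $G$ is bounded, and \eqref{e:star} holds with $C=1+2\sup G/\sep M$.

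Finally, let $(a_x)_{x\neq0}$ be a finitely supported family of scalars.
By~\eqref{e:star} the function $f(x)=\rho(x,0)\sgn a_x$, $f(0)=0$, is $C$-Lipschitz, and therefore
\begin{equation}\label{e:l1}
\frac1C\sum_{x\neq0}\abs{a_x}\rho(x,0)\le\Bigl\|\sum_{x\neq0}a_x\de_x\Bigr\|\le\sum_{x\neq0}\abs{a_x}\rho(x,0).\qedhere
\end{equation}
\end{proof}

\section{\texorpdfstring{Isometric copies of $\ell_1(\la)$ in $\mc F(M)$}{Isometric copies of l1(lambda) in F(M)}}

Now we deal with uncountable $\la$.
We begin by applying the ramification argument of Erdős and Rado~\cite{ER} to a family of pairs.
It does not produce an equilateral set, but Lemma~\ref{l:block} shows that what it produces is sufficient when $\cf\la>\om$.
For $\cf\la=\om$ the construction has to be repeated countably many times.

Throughout this section $\la$ is an uncountable cardinal and $\mu=2^{<\la}$; note that $\mu\ge\max\{\la,\cont\}$.
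A set is called \emph{large} if its cardinality is $\mu^+$.

\begin{lemma}\label{l:tree}
Suppose that $M$ contains no tight matching with $\la$ pairs.
Let $A\subset M$ be large and $t>s(A)$.
Then there are $h<t$, a non-increasing family $\{A_\al\}_{\al<\la}$ of large subsets of $A$, pairs $a_\al\subset A_\al\setminus A_{\al+1}$ of diameter $h$, and numbers $m_\al$ such that for every $\al<\la$
\begin{enumerate}
\item[(i)] $s(A_\al)<m_\al\le h$;
\item[(ii)] $\rho(z,w)\ge m_\al$ for all $z\in a_\al$, $w\in A_{\al+1}$;
\item[(iii)] if $m_\al<h$, then there is $z_\al\in a_\al$ such that every $a_\be$, $\be>\al$, contains a point at distance exactly $m_\al$ from $z_\al$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we observe that every large $B\subset M$ has a subset $S(B)$ of cardinality at most $\mu$ such that
\begin{equation}\label{e:strict}
\rho(x,y)>s(B)\quad\text{for all distinct $x,y\in B\setminus S(B)$.}
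\end{equation}
Indeed, by Lemma~\ref{l:s}(ii) we can remove at most $\mu$ points so that the constant $\frac12s(B)$ is a weight on the rest.
There, a maximal matching by pairs of diameter $s(B)$ is tight.
So it has fewer than $\la$ pairs, and we remove them too.

By Lemma~\ref{l:s}(i), and because $\mu^+$ is regular and greater than $\cont$, there is a large matching $P$ in $A$ whose pairs all have the same diameter $h<t$.
Fix an ordering of each of these pairs.
We build a tree of height $\la$ whose nodes are non-empty subfamilies of $P$, starting with the root $P$.
If a node $Q$ is not large, we discard all its pairs and give it no successors.
If $Q$ is large, we discard those of its pairs that meet $S(\bigcup Q)$, and we choose and discard one further pair $a(Q)\in Q$.
The remaining pairs $(u,v)\in Q$ are divided into at most $\cont$ classes according to the four distances $\rho(z,u)$, $\rho(z,v)$, $z\in a(Q)$, and these classes are the immediate successors of $Q$.
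The nodes on a limit level are the non-empty intersections of the branches through the preceding levels.

The level $\al<\la$ has at most $\cont^{\abs\al}\le\mu$ nodes, and at most $\mu$ pairs are discarded at each node.
So at most $\mu$ pairs are discarded altogether, and some pair of $P$ is never discarded.
For each $\al<\la$ this pair belongs to exactly one node $Q_\al$ on the level $\al$, and $Q_\al$ is large.
Put $A_\al=\bigcup Q_\al$ and $a_\al=a(Q_\al)$, and let $m_\al$ be the minimum of $h$ and of the four distances that determine $Q_{\al+1}$.
Then (i) follows from~\eqref{e:strict}, (ii) is clear, and (iii) holds because $a_\be\in Q_{\al+1}$ for $\be>\al$.
\end{proof}

\begin{lemma}\label{l:block}
In the situation of Lemma~\ref{l:tree}, let $I\subset\la$ be a set whose order type is a cardinal $\nu$ with $\cf\nu>\om$.
Then there are a number $T\le h$ such that $T\ge m_\al$ for some $\al\in I$, and a matching with $\nu$ pairs whose union $D$ is contained in $\bigcup_{\al\in I}a_\al$,
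and which is tight by means of a weight $p$ satisfying
\begin{equation}\label{e:block}
p(z)\le\tfrac T2\quad\text{and}\quad p(z)+\tfrac T2\le m_\al\qquad\text{for $\al\in I$, $z\in D\cap a_\al$.}
\end{equation}
\end{lemma}
\begin{proof}
For $T\in\R$ put $I_-(T)=\{\al\in I\setsep m_\al\le T\}$ and $I_+(T)=\{\al\in I\setsep m_\al\ge T\}$.
Let $T'=\inf\{T\setsep\abs{I_-(T)}=\nu\}$ and $T''=\sup\{T\setsep\abs{I_+(T)}=\nu\}$.
Since $\cf\nu>\om$, fewer than $\nu$ indices $\al\in I$ satisfy $m_\al\notin[T',T'']$.
Hence $T'\le T''$, and for $T=\frac12(T'+T'')$ both $I_-(T)$ and $I_+(T)$ have cardinality $\nu$.
In particular, $T\le h$ and $T\ge m_\al$ for some $\al\in I$.

If $T=h$, we take the pairs $a_\al$, $\al\in I_+(T)$, and $p=\frac T2$.
If $T<h$, we choose by recursion indices $\al_\xi\in I_-(T)$ and $\be_\xi\in I_+(T)$, $\xi<\nu$, all distinct and with $\al_\xi<\be_\xi$.
By Lemma~\ref{l:tree}(iii) there is $y_\xi\in a_{\be_\xi}$ with $\rho(z_{\al_\xi},y_\xi)=m_{\al_\xi}$.
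We take the pairs $\{z_{\al_\xi},y_\xi\}$ and put $p(z_{\al_\xi})=m_{\al_\xi}-\frac T2$, $p(y_\xi)=\frac T2$.

In both cases \eqref{e:block} holds and $g_p$ vanishes on the chosen pairs.
If $z\in D\cap a_\al$ and $w\in D\cap a_\be$ are distinct and $\al\le\be$, then $p(z)+p(w)\le p(z)+\frac T2\le m_\al\le\rho(z,w)$ by Lemma~\ref{l:tree}(i),~(ii).
So $p$ is a weight.
\end{proof}

\begin{theorem}\label{t:lambda}
If $\la$ is an uncountable cardinal and $\abs M>2^{<\la}$, then $M$ contains a tight matching with $\la$ pairs.
\end{theorem}
\begin{proof}
Assume the contrary.
Fix a large set $B_0\subset M$ and a real number $T_0>s(B_0)$.
If $\cf\la>\om$, then Lemma~\ref{l:tree} and Lemma~\ref{l:block} with $I=\la$ give a contradiction at once.

So let $\la$ be the supremum of an increasing sequence of uncountable regular cardinals $\la_n$.
Suppose that a large set $B_{n-1}$ and $T_{n-1}>s(B_{n-1})$ have been defined, and apply Lemma~\ref{l:tree} with $A=B_{n-1}$ and $t=T_{n-1}$.
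The real-valued function $\al\mapsto s(A_\al)$ is non-decreasing by Lemma~\ref{l:s}(iii).
As $\la_n^+<\la$ has uncountable cofinality, this function is constant on $[\ga,\la_n^+)$ for some $\ga<\la_n^+$.
Put $I=[\ga,\ga+\la_n)$ and $B_n=A_{\ga+\la_n}$.
Lemma~\ref{l:block} yields a number $T_n$ and a tight matching with $\la_n$ pairs, with union $D_n\subset B_{n-1}\setminus B_n$ and weight $p_n$.
For some $\al\in I$ we have
\[
s(B_n)=s(A_\al)<m_\al\le T_n\le h<T_{n-1},
\]
so the induction can continue.
Moreover, by~\eqref{e:block} and Lemma~\ref{l:tree}(ii),
\[
p_n(z)\le\tfrac12T_n\quad\text{and}\quad p_n(z)+\tfrac12T_n\le\rho(z,w)\qquad\text{for $z\in D_n$, $w\in B_n$.}
\]
If $n<k$, $z\in D_n$, and $w\in D_k$, then $w\in B_n$ and $p_k(w)\le\frac12T_k\le\frac12T_n$, whence $p_n(z)+p_k(w)\le\rho(z,w)$.
Thus the union of our matchings is a tight matching with $\la$ pairs, a contradiction.
\end{proof}

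\section{\texorpdfstring{Lipschitz-free spaces without isometric copies of $\ell_1(\la)$}{Lipschitz-free spaces without isometric copies of l1(lambda)}}

We conclude with the examples needed for Theorem~\ref{t:sharp}.
Any symmetric function with values in $[1,\frac32]$ on the pairs of distinct points defines a metric, and all our examples are of this kind.
The next lemma is a variant of the necessity part of \cite[Theorem~2.1]{OO2} that works for uncountable index sets.

\begin{lemma}\label{l:necessary}
Suppose that all non-zero distances in $M$ lie in $[1,\frac32]$ and that $\mc F(M)$ contains a subspace isometric to $\ell_1(\Ga)$.
Then there is a matching $\bigl\{\{x_\ga,y_\ga\}\setsep\ga\in\Ga\bigr\}$ in $M$ such that
\begin{equation}\label{e:four}
\rho(x_\be,y_\be)+\rho(x_\ga,y_\ga)\le\rho(x_\be,x_\ga)+\rho(y_\be,y_\ga)\quad\text{for all $\be\neq\ga$.}
\end{equation}
\end{lemma}
\begin{proof}
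The space $M$ satisfies~\eqref{e:star} with $C=3$, and so also~\eqref{e:l1}.
Hence every unit vector $u\in\mc F(M)$ has the form $\sum_xa_x\de_x$ with $\sum_x\abs{a_x}<+\infty$.
Since $\de_0=0$, we may assume that $\sum_xa_x=0$.
We apply the Kantorovich--Rubinstein theorem \cite[Theorem~5.10 and Particular Case~5.16]{V} to the positive and negative parts of $(a_x)$, which live on a countable discrete space.
It gives numbers $\pi(x,y)\ge0$, $x\neq y$, with $u=\sum\pi(x,y)(\de_x-\de_y)$ and $\sum\pi(x,y)\rho(x,y)=1$.
Fix $(x,y)$ with $\pi(x,y)>0$.
Then every $f\in\Lip_0(M)$ with $\norm f=\ev fu=1$ satisfies $f(x)-f(y)=\rho(x,y)$.

Let $\{u_\ga\}$ be the canonical basis of the copy of $\ell_1(\Ga)$ and let $(x_\ga,y_\ga)$ be the pair just assigned to $u_\ga$.
For $\be\neq\ga$ there is $f$ of norm $1$ with $\ev f{u_\be}=1$ and $\ev f{u_\ga}=-1$.
Then $\rho(x_\be,y_\be)+\rho(x_\ga,y_\ga)=f(x_\be)-f(x_\ga)+f(y_\ga)-f(y_\be)$, which implies~\eqref{e:four}.
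Using $f$ with $\ev f{u_\be}=\ev f{u_\ga}=1$ we see that the left-hand side of~\eqref{e:four} is also at most $\rho(x_\be,y_\ga)+\rho(y_\be,x_\ga)$.
The left-hand side is at least $2$, while one of the two upper bounds would be at most $\frac32$ if the two pairs had a point in common.
So the pairs are disjoint.
\end{proof}

\begin{proposition}\label{p:examples}\leavevmode
\begin{enumerate}
\item[(i)] There is a metric space $M$ with $\sep M\ge1$ and $\abs M=\cont$ such that $\mc F(M)$ contains no isometric copy of $\ell_1(\om_1)$.
\item[(ii)] For every infinite successor cardinal $\la$ there is a metric space $M$ with $\sep M\ge1$ and $\abs M=\la$ such that $\mc F(M)$ contains no isometric copy of $\ell_1(\la)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $M=[0,\frac12]$ and $\rho(x,y)=1+\abs{x-y}$ for $x\neq y$.
In an uncountable matching there are, for some $\ve>0$, infinitely many pairs with $\abs{x_\ga-y_\ga}>\ve$.
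By compactness two of them satisfy $\abs{x_\be-x_\ga}+\abs{y_\be-y_\ga}<2\ve$, which violates~\eqref{e:four}.

(ii) We use a theorem of Todorčević \cite[Theorem~6.3.6]{T}; for the present formulation see \cite[Theorems~A and~B]{LR}.
It provides a colouring $c$ of the two-point subsets of $\la$ by non-negative integers with the following property:
for every $i$, every family of $\la$ disjoint two-point sets has two members $a\neq b$ such that $c(z,w)>i$ for all $z\in a$, $w\in b$.
Let $M=\la$ and $\rho(x,y)=1+1/(c(x,y)+2)$ for $x\neq y$.
A matching with $\la$ pairs has $\la$ pairs of the same colour $i$, and the two of them given by the property of $c$ violate~\eqref{e:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
If $\ka>2^{<\la}$, use Theorem~\ref{t:main}(c) and the inequality $\abs M\ge\dens M$.
Let $\ka\le2^{<\la}$.
If $\la=\om$, then $\ka=\om$ and the example of \cite[Theorem~3.1]{OO1} applies.
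In the other two cases $2^{<\la}=\cont$ and $2^{<\la}=\la$, respectively, and we take a subset $N$ of cardinality $\ka$ of the corresponding space $M$ from Proposition~\ref{p:examples}.
Then $\dens N=\ka$, and $\mc F(N)$ is isometric to a subspace of $\mc F(M)$.
\end{proof}

\begin{remark}\label{r:shelah}
The set-theoretic hypothesis in Theorem~\ref{t:sharp} cannot simply be dropped.
Let $\mu=\mu^{<\mu}>\cont$.
Starting from a Mahlo cardinal above $\mu$, Shelah~\cite{S} forced, without adding reals, the relation $2^\mu\to[\mu^+]^2_{\cont,2}$:
every colouring of the pairs from $2^\mu$ by $\cont$ colours takes at most two values on some set of cardinality $\mu^+$.
In this model every metric space of cardinality $2^\mu$ has a subset of cardinality $\mu^+$ with at most two non-zero distances.
This subset contains either $\mu^+$ disjoint pairs at the smaller distance, or an equilateral set of cardinality $\mu^+$.
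In both cases a constant weight gives a tight matching with $\mu^+$ pairs.
So for $\la=\mu^+$ the condition $\abs M\ge2^{<\la}$ is already sufficient there.
\end{remark}

\end{document}
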